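\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hc}{\mathrm c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\what}{\widehat}
\newcommand{\wtilde}{\widetilde}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmspecial}{Theorem}
\renewcommand{\thethmspecial}{\Alph{thmspecial}}
\newtheorem*{thmKRS}{Theorem (Kumar, Ray, Sarkar)}
\numberwithin{equation}{subsection}

\begin{document}

\title[Almost $L^p$-eigenfunctions in arbitrary rank]{Almost $L^p$-eigenfunctions on Damek--Ricci spaces and on symmetric spaces of arbitrary rank}
\author{Claude}
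\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Ray and Sarkar carried a theorem of Roe and Strichartz over to Damek--Ricci spaces by measuring the iterates of the Laplacian in weak $L^p$. They identified the resulting eigenfunction as a Poisson transform only on rank one symmetric spaces. We prove this identification and its converse on every Damek--Ricci space and on every Riemannian symmetric space of noncompact type. All real spectral parameters are allowed, singular ones included. In higher rank, and for singular parameters, weak $L^p$ has to be enlarged by a power of the logarithm, which we determine exactly. For $p>2$ we also find how fast the normalized iterates may grow: $e^{o(\sqrt k)}$ is admissible and $e^{\varepsilon\sqrt k}$ is not. The main tool is an $L^2\to L^{2,\infty}$ estimate for thin spectral projectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
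\tableofcontents

\section{Introduction}
Throughout this paper $X$ is either a Damek--Ricci (DR) space or a Riemannian symmetric space of noncompact type. We write $l$ for its rank ($l=1$ for DR spaces), $\Delta$ for its Laplace--Beltrami operator, $B$ for its boundary and $\cP_\lambda$ for the Poisson transform. The remaining notation is explained in section 2.

Roe \cite{Roe} and Strichartz \cite{Str} showed that a function on $\R^n$ whose two-sided orbit under the Laplacian is uniformly bounded must be an eigenfunction. This is false on hyperbolic space \cite{Str}. The following substitute is the main result of \cite{KRS}.

\begin{thmKRS}
Let $X$ be a DR space.

{\rm(a)} If $\alpha\in\R\setminus\{0\}$ and $\|\Delta^kf\|_{2,\infty}\le M(\alpha^2+\rho^2)^k$ for all $k\in\Z$, then $\Delta f=-(\alpha^2+\rho^2)f$.

{\rm(b)} If $1<p<2$ and $\|\Delta^kf\|_{p',\infty}\le M(4\rho^2/pp')^k$ for all $k\ge0$, then $\Delta f=-(4\rho^2/pp')f$.

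If $X$ is in addition symmetric, then $f$ is the Poisson transform of a function in $L^2(B)$, respectively $L^{p'}(B)$.
\end{thmKRS}

Three problems are left open in \cite{KRS}: the Poisson representation on nonsymmetric DR spaces, the boundedness of $\cP_\alpha:L^2(B)\to L^{2,\infty}(X)$, and the extension to higher rank. Kumar \cite{Ku} solved the second for rank one symmetric spaces. Ray and Sarkar \cite{RS} obtained the eigenfunction conclusion of (a) in higher rank for a Hardy type norm, and observed that weak $L^2$ no longer contains the spherical functions there. Sarkar \cite{Sa} proved (a) in rank one assuming only that the normalized iterates grow subexponentially. He notes that his argument extends to DR spaces, but the Poisson representation in it is quoted from results on symmetric spaces. In \cite{NS} the Laplacian is replaced by other multipliers.

We shall treat the three problems together. For $1<p\le2$, $q=p'$ and $\nu\ge1$, let $L^{(q,\nu)}(X)$ be the Banach space with norm
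\[
\|f\|_{(q,\nu)}=\sup_{0<|E|<\infty}\ \frac{1}{|E|^{1/p}\,(\log(e+|E|))^{(\nu-1)/q}}\int_E|f(x)|\,dx .
\]
It is invariant under translations and rearrangements, and $L^{(q,1)}=L^{q,\infty}$. Let $d_\lambda$ be the number of positive indivisible roots orthogonal to $\lambda$, and put
\[
\nu_\lambda=l+2d_\lambda .
\]
In rank one $\nu_\lambda=1$ for $\lambda\ne0$, so that our norms are then those of \cite{KRS}, while $\nu_0=3$.

In higher rank the Laplacian does not determine a real spectral parameter. We therefore fix a finite set $\mathcal D$ of invariant differential operators whose symbols $\what D$ are positive on $\fa^*$ and separate the Weyl group orbits. In rank one take $\mathcal D=\{-\Delta\}$.

\begin{thmspecial}\label{A}
Let $\lambda\in\fa^*$. For a measurable function $f$ on $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] For each $D\in\mathcal D$ there is a sequence $\{f_k\}_{k\in\Z}$ in $L^{(2,\nu_\lambda)}(X)$ with $f_0=f$, $Df_k=\what D(\lambda)f_{k+1}$ and $\|f_k\|_{(2,\nu_\lambda)}\le e^{o(|k|)}$ as $|k|\to\infty$.
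\item[(ii)] $f=\cP_\lambda F$ for some $F\in L^2(B)$.
\end{enumerate}
\end{thmspecial}

\begin{thmspecial}\label{B}
Let $1<p<2$, $\gamma=2/p-1$ and $\Lambda=4|\rho|^2/pp'$. For a measurable function $f$ on $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Delta^kf\in L^{(p',l)}(X)$ for all $k\ge0$, and $\|\Delta^kf\|_{(p',l)}\le\Lambda^ke^{o(\sqrt k)}$ as $k\to\infty$.
\item[(ii)] $f=\cP_{-i\gamma\rho}F$ for some $F\in L^{p'}(B)$.
\end{enumerate}
For every $\varepsilon>0$ there is a function $f$, not an eigenfunction of $\Delta$, with $\|\Delta^kf\|_{(p',l)}\le C\Lambda^ke^{\varepsilon\sqrt k}$ for all $k\ge0$.
\end{thmspecial}

Derivatives are taken in the sense of distributions. Theorem \ref{B} uses only $\Delta$, whatever the rank. Both theorems rest on the following description of the joint eigenspace $\mathcal E_\lambda$.

\begin{thmspecial}\label{C}
Let $1<p\le2$, $q=p'$, $\gamma=2/p-1$, $\lambda\in\fa^*-i\gamma\rho$ and $\nu=\nu_\lambda$. For $u\in\mathcal E_\lambda$ the following are equivalent.
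\begin{enumerate}
\item[(i)] $u=\cP_\lambda F$ for some $F\in L^q(B)$.
\item[(ii)] $u\in L^{(q,\nu)}(X)$.
\item[(iii)] $M(u):=\sup_{R\ge1}\big(R^{-\nu}\int_{B(o,R)}|u|^q\big)^{1/q}<\infty$.
\end{enumerate}
The function $F$ is unique and $\|F\|_q\asymp\|u\|_{(q,\nu)}\asymp M(u)$. If $u\in\mathcal E_\lambda$ and
\[
\int_E|u|=o\big(|E|^{1/p}(\log|E|)^{(\nu-1)/q}\big)\quad\text{as }|E|\to\infty,
\]
then $u=0$.
\end{thmspecial}

The last assertion shows that the power of the logarithm cannot be lowered. In particular, if $l\ge2$, only $f=0$ satisfies the hypothesis of (b) with the plain weak $L^{p'}$-norm.

Some cases of Theorem \ref{C} are known. On symmetric spaces, the equivalence of (i) and (iii) for real $\lambda$ goes back to a conjecture of Strichartz \cite{St1}. It is due to Ionescu \cite{Io} in rank one and to Kaizuka \cite{Ka1,Ka2} in general. On rank one symmetric spaces, the equivalence of (i) and (ii) is due to Lohou\'e--Rychener \cite{LR} and Sj\"ogren \cite{Sj} for $p<2$, and to \cite{KRS,Ku} for $p=2$, $\lambda\ne0$. Related criteria for nonreal $\lambda$ in higher rank are in \cite{Sj,BOS}. On DR spaces, (i)$\Rightarrow$(ii) for $p<2$ is in \cite{KRS1}. To our knowledge the following are new: the Poisson representation on nonsymmetric DR spaces, the implication (i)$\Rightarrow$(ii) for real $\lambda$ on these spaces and in higher rank, and the growth threshold in Theorem \ref{B}. The last is new even on the hyperbolic plane. The rate $e^{o(\sqrt k)}$ is familiar from Atzmon's work \cite{At} on operators with one point spectrum, which is the model for the complex analysis in section 5.2.

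Section 3 contains the upper estimates and the counter examples. Theorem \ref{C} is proved in section 4, and Theorems \ref{A} and \ref{B} in sections 5 and 6.

\section{Preliminaries}
The facts collected here are in \cite{GV,H1,H2,An} for symmetric spaces and in \cite{ADY,ACB,dB} for DR spaces.

\subsection{Generalities}
We always have $1<p\le2$, $q=p'$ and $\gamma=2/p-1$, so that $1+\gamma=2/p$ and $1-\gamma=2/q$.

In both families $X$ is a solvable group $S=NA$ with a left invariant metric and identity $o$. Its Lie algebra is an orthogonal sum $\fs=\fn\oplus\fa$, with $\fa$ abelian of dimension $l$. There is an orthonormal basis $\{V_i\}$ of $\fn$ with $[H,V_i]=\alpha_i(H)V_i$ for $H\in\fa$. The $\alpha_i$ are positive on the chamber $\fa^+$, and $\sum\alpha_i=2\rho$. In the coordinates $x=n\exp H$ the Riemannian measure is $dx=e^{-2\rho(H)}dn\,dH$.

We view the complex enveloping algebra $\cU(\fs)$ as the algebra of left invariant differential operators on $S$. The operators $V_i$ and $Y_H=H-\rho(H)$ are skew symmetric on $L^2(X)$. For an orthonormal basis $\{H_j\}$ of $\fa$,
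\begin{equation}\label{lap}
\Delta+|\rho|^2=\sum_iV_i^2+\sum_jY_{H_j}^2 .
\end{equation}
By local elliptic estimates and homogeneity,
\begin{equation}\label{ell}
\|Zu\|_2\le C_Z\|(1-\Delta)^ru\|_2\quad\text{for } Z\in\cU(\fs)\text{ of order at most }2r.
\end{equation}

The \emph{symbol} $\what Z(\mu)$ of $Z\in\cU(\fs)$ is its eigenvalue on the function $n\exp H\mapsto e^{(i\mu+\rho)(H)}$. The symbol map is a homomorphism whose kernel is the ideal $\cI=\fn\,\cU(\fs)=\cU(\fs)\fn$, and $\cU(\fs)=\cU(\fa)\oplus\cI$.

Below we specify a Weyl group $W$ and a commutative algebra $\D\subset\cU(\fs)$ which the symbol map takes isomorphically onto the $W$-invariant polynomials. We have $\what\Delta(\mu)=-\langle\mu,\mu\rangle-|\rho|^2$, and we set
\[
\mathcal E_\lambda=\{u\in C^\infty(X)\mid Du=\what D(\lambda)u\text{ for all }D\in\D\}.
\]
Let $\pi(\mu)=\prod\langle\alpha,\mu\rangle$, the product being over the positive indivisible roots. Let $\pi_\lambda$ be the product of the $d_\lambda$ factors which vanish at $\lambda$, and let $W_\lambda$ be the stabilizer of $\lambda$. For $\lambda\in\fa^*-i\gamma\rho$ with $\gamma>0$ we have $d_\lambda=0$ and $W_\lambda=\{1\}$.

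We also specify a compact boundary $B$ with a probability measure $db$, polar coordinates $y(b,H)$, a distance $\sigma(x,y)\in\overline{\fa^+}$ and a function $A(x,b)\in\fa$. We then put
\[
e_\mu(x,b)=e^{(i\mu+\rho)(A(x,b))},\qquad \cP_\mu F(x)=\int_Be_\mu(x,b)F(b)\,db,\qquad\phi_\mu=\cP_\mu1 .
\]
We have $\cP_\mu F\in\mathcal E_\mu$ and $\phi_{w\mu}=\phi_\mu$. The function $\phi_\mu(x)$ depends only on $H=\sigma(o,x)$, and we also write it as $\phi_\mu(H)$.

\subsection{Damek--Ricci spaces}
Here $\fn=\mathfrak v\oplus\mathfrak z$ is of $H$-type, with dimensions $m_{\mathfrak v},m_{\mathfrak z}$, and $Q=2\rho=m_{\mathfrak v}/2+m_{\mathfrak z}$. We take $\fa=\R$, $W=\{\pm1\}$, $\D=\C[\Delta]$ and $\pi(\mu)=\mu$. The boundary $B$ is the unit sphere of $T_oX$, $r\mapsto y(b,r)$ is the geodesic with initial vector $b$, $\sigma$ is the Riemannian distance, and $A(x,b)=\lim_{r\to\infty}(r-\sigma(x,y(b,r)))$.

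The paper \cite{KRS} uses $N$ as the boundary. Put $\omega_a(v,z)=(a+|v|^2/4)^2+|z|^2$ for $a>0$. The Poisson kernel and transform used there are
\[
\wp(n_1a,n)=Ca^Q\omega_a(n^{-1}n_1)^{-Q},\qquad \mathfrak P_\mu F(x)=\int_NF(n)\wp(x,n)^{(\rho-i\mu)/Q}dn .
\]
Endpoints of geodesics identify $B$ minus a point with $N$. Under this identification $db=\wp(o,n)dn$ and $e^{2\rho A(x,b)}=\wp(x,n)/\wp(o,n)$. Both formulas follow on letting $a\to0$ in $4a\cosh^2(\sigma(o,(v,z,a))/2)=\omega_{1+a}(v,z)$; see also \cite{IS}. Hence
\begin{equation}\label{pictures}
\cP_\lambda F=\mathfrak P_{-\lambda}\big(F\,\wp(o,\cdot)^{(\rho-i\lambda)/Q}\big).
\end{equation}
For $\lambda\in\R-i\gamma\rho$, the multiplication occurring here is an isometry of $L^q(B)$ onto $L^q(N)$. Theorems \ref{A}, \ref{B} and \ref{C} may therefore be read with $\mathfrak P_{-\lambda}$ and $L^q(N)$ in place of $\cP_\lambda$ and $L^q(B)$.

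\subsection{Symmetric spaces}
Here $X=G/K$, $G=NAK$, and $\D$ is the algebra of $G$-invariant differential operators. We take $B=K/M$ and $y(kM,H)=k\exp H\cdot o$. The vector $\sigma(g\cdot o,h\cdot o)$ is the $\overline{\fa^+}$-component of $g^{-1}h$ in the polar decomposition. Finally $A(g\cdot o,kM)=-H(g^{-1}k)$, where $H(\cdot)$ is the Iwasawa projection for $G=KAN$.

A set $\mathcal D$ as in the introduction exists. Take $-\Delta$ together with generators of $\D$ having real symbols, each increased by a large multiple of a power of $-\Delta$.

\subsection{Results common to both families}
By $H\to\infty$ we mean that $\alpha_i(H)\to+\infty$ for all $i$.

\smallskip
\noindent{\bf(F1)} In polar coordinates $dy=J(H)\,db\,dH$, where $J\le Ce^{2\rho}$ and $e^{-2\rho(H)}J(H)\to j_0>0$ as $H\to\infty$. The length $|\sigma(x,y)|$ is the Riemannian distance, and $|\sigma(x,y)-\sigma(x',y)|\le|\sigma(x,x')|$. For fixed $x$, uniformly in $b$,
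\begin{equation}\label{buse}
\sigma(x,y(b,H))=H-A(x,b)+o(1)\qquad(H\to\infty).
\end{equation}
On a DR space the uniformity is Dini's theorem. On $G/K$, write $g^{-1}k=k'e^{H(g^{-1}k)}n$ and use $e^{-H}ne^H\to e$.

\smallskip
\noindent{\bf(F2)} We have $\int_Be_\mu(x,b)e_{-\mu}(y,b)\,db=\phi_\mu(\sigma(y,x))$. Moreover $|\phi_\mu|\le1$ when $\Im\mu$ lies in the convex hull $\operatorname{conv}(W\rho)$, and $\phi_{-i\rho}=1$.

\smallskip
\noindent{\bf(F3)} The Fourier transform $\wtilde f(\mu,b)=\int_Xf(x)e_{-\mu}(x,b)dx$ is, up to a constant, unitary from $L^2(X)$ onto $L^2(\fa_+^*\times B,|\hc(\mu)|^{-2}d\mu\,db)$. It turns $D\in\D$ into multiplication by $\what D(\mu)$.

\smallskip
\noindent{\bf(F4)} The function $\mathbf b=\pi\hc$ is holomorphic and zero free near $\fa^*$, and $|\mathbf b(\mu)|\le C(1+|\mu|)^C$ on $\fa^*$. As $H\to\infty$, locally uniformly for $\mu$ in a complex neighbourhood of $\fa^*$,
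\[
\pi(\mu)\phi_\mu(H)=\sum_{w\in W}\det(w)\,\mathbf b(w\mu)\,e^{(iw\mu-\rho)(H)}(1+o(1)).
\]
Where $\Re\langle i\mu,\alpha_j\rangle>0$ for all $j$, we have $e^{(\rho-i\mu)(H)}\phi_\mu(H)\to\hc(\mu)\ne0$, again locally uniformly.

\smallskip
\noindent{\bf(F5)} For a radial function $\kappa$ put
\[
m(\mu)=\int_{\fa^+}\kappa(H)\phi_\mu(H)J(H)\,dH,\qquad K_mf(x)=\int_Xf(y)\,\kappa(\sigma(x,y))\,dy .
\]
Let $PW$ be the set of the $m$ which arise from radial $\kappa\in C_c^\infty(X)$. For $m\in PW$ and $D\in\D$ we have $K_mD=DK_m=K_{m\what D}$, and $K_mu=m(\mu)u$ for $u\in\mathcal E_\mu$.

Let $T_p=\fa^*+i\gamma\operatorname{conv}(W\rho)$. Let $\mathcal S_p$ be the space of smooth $W$-invariant functions on $T_p$, holomorphic in the interior if $p<2$, for which all the norms
\[
\|m\|_s=\max_{|j|\le s}\ \sup_{\mu\in T_p}(1+|\mu|)^s|\partial^jm(\mu)|
\]
are finite. The map $\kappa\mapsto m$ is a topological isomorphism of the radial $L^p$-Schwartz space onto $\mathcal S_p$. In particular $PW$ is dense in $\mathcal S_p$, and for each $r$ there is an $s$ with
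\begin{equation}\label{schw}
|\kappa(H)|\le C\|m\|_s(1+|H|)^{-r}e^{-(2/p)\rho(H)} .
\end{equation}

\section{Estimates of the Poisson transform and sharpness}

\subsection{Estimates of the Poisson transform}
In this subsection $a\lesssim b$ means $a\le C(1+|\lambda|)^Cb$, with $C$ independent of the real parameter $\lambda$, of $\delta$, and of the sets and functions involved.

\begin{lemma}\label{alg}
Every $D\in\D$ belongs to $\cU(\fa)+\cI^2$.
\end{lemma}
\begin{proof}
On a DR space this follows from \eqref{lap}. Let $X=G/K$. Let $\tau$ be the automorphism of $\mathfrak g$ which acts by $(-1)^{\operatorname{height}\alpha}$ on each root space $\mathfrak g_\alpha$ and trivially on the centralizer of $\fa$. It commutes with the Cartan involution, so it induces an isometry of $X$ normalizing the action of $G$. On $S$ this isometry is a group automorphism which is trivial on $A$. Thus $\tau(D)$ lies in $\D$ and has the same symbol as $D$, whence $\tau(D)=D$.

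Write $D=D_0+D_1$ with $D_0\in\cU(\fa)$ and $D_1\in\cI$. Then $\tau(D_1)=D_1$. On the other hand the simple root spaces generate $\fn$, so $\tau$ acts as $-1$ on $\cI/\cI^2\cong(\fn/[\fn,\fn])_\C\otimes\cU(\fa)$. Hence $D_1\in\cI^2$.
\end{proof}

For $\lambda\in\overline{\fa^*_+}$, let $\Pi_{\lambda,\delta}$ be the orthogonal projection in $L^2(X)$ which multiplies $\wtilde f$ by the indicator function of $\{\mu\in\fa_+^*\mid|\mu-\lambda|\le\delta\}$. The next estimate is the key to the paper. Its first step is a commutator identity of the kind introduced by Morawetz \cite{Mo}.

\begin{proposition}\label{proj}
For $\lambda\in\overline{\fa^*_+}$, $0<\delta\le1$ and $u$ in the range of $\Pi_{\lambda,\delta}$,
\[
\|u\|_{2,\infty}\lesssim\delta^{1/2}\|u\|_2 .
\]
\end{proposition}
\begin{proof}
By \eqref{ell}, $Zu\in L^2(X)$ for all $Z\in\cU(\fs)$, which justifies the computations below. Fix $H_0\in\fa^+$ with $\rho(H_0)=1$ and put $Y=Y_{H_0}$. It generates the unitary group $U_sh(x)=e^{-s}h(x\exp sH_0)$.

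\smallskip
\noindent{\bf Step 1.} Let $L=\Delta+|\rho|^2+|\lambda|^2$. By (F3) and \eqref{lap}, $\|Lu\|_2\lesssim\delta\|u\|_2$ and $\|Yu\|_2\lesssim\|u\|_2$. Also $[Y,L]=2\sum\alpha_i(H_0)V_i^2$. Pairing this with $u$ gives
\[
\sum_i\alpha_i(H_0)\|V_iu\|_2^2=\Re\langle Lu,Yu\rangle .
\]
Since every $\alpha_i(H_0)$ is positive,
\begin{equation}\label{mor}
\|V_iu\|_2\lesssim\delta^{1/2}\|u\|_2 .
\end{equation}

\noindent{\bf Step 2.} If $\Re a=\delta$, then $(Y+a)^{-1}=\int_0^\infty e^{-as}U_{-s}\,ds$ has norm at most $1/\delta$ on $L^2(X)$. We claim that
\begin{equation}\label{line}
\|(Y+a)^{-1}h\|_{2,\infty}\le C\delta^{-1/2}\|h\|_2 .
\end{equation}
Write $x=x'\exp tH_0$ with $x'\in N\exp(\ker\rho)$, so that $dx=e^{-2t}dx'dt$. Write $h=e^th_1(x',t)$. Then $\|h\|_2^2=\iint|h_1|^2dx'dt$ and $U_{-s}h=e^th_1(x',t-s)$. By the Cauchy--Schwarz inequality,
\[
|(Y+a)^{-1}h|\le e^t\Phi(x'),\qquad\text{where }\Phi(x')^2=\frac1{2\delta}\int_\R|h_1(x',t)|^2dt .
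\]
For $\theta>0$ the set $\{e^t\Phi(x')>\theta\}$ has measure $(2\theta^2)^{-1}\int\Phi^2dx'$. This proves \eqref{line}.

\smallskip
\noindent{\bf Step 3.} The coefficients of the polynomial $t\mapsto\prod_{w\in W}(t-i(w\mu)(H_0))$ are $W$-invariant in $\mu$. So there are $D_j\in\D$ with
\[
\prod_{w\in W}\big(t-i(w\mu)(H_0)\big)=\sum_jt^j\what D_j(\mu).
\]
The symbol of $Y$ is $i\mu(H_0)$. Hence $\mathcal Q=\sum_jY^jD_j$ has symbol zero, and $\mathcal Q\in\cI^2$ by Lemma \ref{alg}. Note that $\mathcal Q$ does not depend on $\lambda$ or $\delta$.

Put $a_w=\delta-i(w\lambda)(H_0)$ and $\epsilon_w(\mu)=-\delta-i(w(\mu-\lambda))(H_0)$. The factors of the product above are then $(t+a_w)+\epsilon_w(\mu)$. For $\Theta\subset W$ define $u_\Theta$ by $\wtilde u_\Theta=\wtilde u\prod_{w\in\Theta}\epsilon_w$ on $\fa^*_+\times B$. Then $u_\emptyset=u$ and $\|u_\Theta\|_2\le(C\delta)^{|\Theta|}\|u\|_2$. Expanding the product and comparing the coefficients of $t^j$, we get
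\[
\mathcal Qu=\sum_{\Theta\subset W}\ \prod_{w\notin\Theta}(Y+a_w)\,u_\Theta .
\]
Applying $\mathcal R=\prod_{w\in W}(Y+a_w)^{-1}$ gives
\begin{equation}\label{dec}
u=\mathcal R\mathcal Qu-\sum_{\Theta\ne\emptyset}\ \prod_{w\in\Theta}(Y+a_w)^{-1}u_\Theta .
\end{equation}
In each term of the last sum we estimate the outermost factor by \eqref{line} and the other factors by $1/\delta$. This bounds the sum in $L^{2,\infty}$ by $C\delta^{1/2}\|u\|_2$.

\smallskip
\noindent{\bf Step 4.} Since $\mathcal Q\in\cI^2$, it is a finite sum of terms $ZV_i$, where $Z=V_{i_1}\cdots V_{i_n}Z_0$ with $n\ge1$ and $Z_0\in\cU(\fa)$. Such a $Z$ satisfies $[Y,Z]=\beta Z$ with $\beta=\sum_j\alpha_{i_j}(H_0)>0$. Hence $U_{-s}Z=e^{-\beta s}ZU_{-s}$.

Fix $r$ so large that $\mathcal G=(1-\Delta)^{-r}$ makes all the operators $\mathcal GZ$ bounded on $L^2(X)$. This is possible by \eqref{ell}, applied to the adjoints. We have $\mathcal R=\int_0^\infty\psi(s)U_{-s}\,ds$, where $\psi$ is the convolution of the functions $e^{-a_ws}$ on $[0,\infty)$. In particular $|\psi(s)|\le s^{|W|-1}$. By \eqref{mor},
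\[
\|\mathcal G\mathcal RZV_iu\|_2\le\|\mathcal GZ\|\int_0^\infty s^{|W|-1}e^{-\beta s}ds\ \|V_iu\|_2\lesssim\delta^{1/2}\|u\|_2 .
\]
The operator $\mathcal G$ is a contraction on $L^1$ and on $L^\infty$, so it is bounded on $L^{2,\infty}$. Applying it to \eqref{dec} we obtain $\|\mathcal Gu\|_{2,\infty}\lesssim\delta^{1/2}\|u\|_2$. It remains to replace $u$ by $(1-\Delta)^ru$, which lies in the range of the same projection and has $L^2$-norm $\lesssim\|u\|_2$.
\end{proof}

\begin{theorem}\label{upper}
If $\lambda\in\fa^*-i\gamma\rho$, then $\|\cP_\lambda F\|_{(q,\nu_\lambda)}\le C_\lambda\|F\|_{L^q(B)}$.
\end{theorem}
\begin{proof}
It suffices to estimate $\int_E|\cP_\lambda F|$ for bounded sets $E$. Put $\ell=\log(e+|E|)$.

\smallskip
\noindent\emph{Case 1: $p=2$.} Let $|f|\le1_E$ and set
\[
g(\mu)=\iint\overline{f(x)}f(y)\,\phi_\mu(\sigma(y,x))\,dx\,dy .
\]
By (F2), $g$ is entire and $W$-invariant, $|g|\le|E|^2$ on a fixed tube $|\Im\mu|\le\eta$, and $g(\mu)=\|\wtilde f(\mu,\cdot)\|_2^2$ for real $\mu$. For a suitable such $f$,
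\begin{equation}\label{dual}
\int_E|\cP_\lambda F|=\int_BF(b)\overline{\wtilde f(\lambda,b)}\,db\le g(\lambda)^{1/2}\|F\|_2 .
\end{equation}
So we must bound $g(\lambda)$, and we may assume that $\lambda\in\overline{\fa_+^*}$.

For $\delta\le1$ and $\Pi=\Pi_{\lambda,\delta}$, Proposition \ref{proj} gives
\[
\|\Pi f\|_2^2\le\int_E|\Pi f|\lesssim|E|^{1/2}\delta^{1/2}\|\Pi f\|_2 ,
\]
that is, $\|\Pi f\|_2^2\lesssim\delta|E|$. Put $g_1(\mu)=\pi(\mu)^2e^{-\langle\mu-\lambda,\mu-\lambda\rangle}g(\mu)$, which is nonnegative on $\fa^*$. The point of the orbit $W\mu$ nearest to $\lambda$ is the dominant one. Hence by (F3) and the bound on $\mathbf b$,
\begin{equation}\label{ballg}
\int_{|\mu-\lambda|\le\delta}g_1(\mu)\,d\mu\lesssim\delta|E|\qquad\text{for all }\delta>0.
\end{equation}
For $\delta>1$ this is just the Plancherel formula.

Shifting the contour shows that the Euclidean Fourier transform of $g_1$ is $\lesssim|E|^2e^{-\eta|H|}$. Let $\psi$ be a Schwartz function on $\fa^*$ whose Fourier transform is $1$ on the unit ball, and let $\psi_R=R^l\psi(R\,\cdot)$. Write $\partial_\rho$ for the derivative in the direction $\rho$. For fixed $j$ and $R\ge1$,
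\begin{align*}
|\partial_\rho^jg_1(\lambda)|&\lesssim|g_1*\partial_\rho^j\psi_R(\lambda)|+|E|^2e^{-\eta R/2}\\
&\lesssim R^{l+j}\int_{\fa^*}\frac{g_1(\mu)\,d\mu}{(1+R|\mu-\lambda|)^2}+|E|^2e^{-\eta R/2}\\
&\lesssim R^{l+j-1}|E|+|E|^2e^{-\eta R/2}.
\end{align*}
The last step uses \eqref{ballg} with $\delta=2^k/R$, $k\ge0$. Choosing $R=(1+2/\eta)\ell$, we get
\begin{equation}\label{derg}
|\partial_\rho^jg_1(\lambda)|\lesssim|E|\,\ell^{\,l-1+j}.
\end{equation}
No root is orthogonal to $\rho$. Therefore $g_1(\lambda+t\rho)=t^{2d_\lambda}(c_\lambda g(\lambda)+O(t))$, where $c_\lambda>0$ depends only on $\lambda$. Taking $j=2d_\lambda$ in \eqref{derg} gives $g(\lambda)\le C_\lambda|E|\ell^{\nu_\lambda-1}$, and \eqref{dual} finishes this case.

\smallskip
\noindent\emph{Case 2: $p<2$.} Now $\nu_\lambda=l$. Since $|\cP_\lambda F|\le\cP_{-i\gamma\rho}|F|$, we may take $\lambda=-i\gamma\rho$. Let $d_0$ be the degree of $\pi$. From \eqref{dual} and \eqref{derg} with $j=0$ we get, for $t\in\R$,
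\[
|t|^{d_0}\int_E|\cP_{t\rho}F|\le C(1+|t|)^C|E|^{1/2}\ell^{(l-1)/2}\|F\|_2 .
\]
For $\Re z=1$, (F2) gives $\int_E|\cP_{-iz\rho}F|\le|E|\,\|F\|_\infty$. We apply Stein's interpolation theorem to the family $z^{d_0}(1+z)^{-n}\cP_{-iz\rho}$, $0\le\Re z\le1$, with $n$ large and with target space $L^1(E)$. At $z=\gamma$ it gives
\[
\int_E|\cP_{-i\gamma\rho}F|\le C|E|^{(1+\gamma)/2}\ell^{(l-1)(1-\gamma)/2}\|F\|_q ,
\]
which is the assertion.
\end{proof}

\subsection{Counter examples}\label{counter}
In Theorem \ref{A} the bound $e^{o(|k|)}$ cannot be relaxed to $Ce^{\varepsilon|k|}$. Indeed, take a regular $\mu\in\fa^*\setminus W\lambda$ close to $\lambda$ and put $f_k=(\what D(\mu)/\what D(\lambda))^k\phi_\mu$. These functions lie in $L^{(2,l)}(X)\subset L^{(2,\nu_\lambda)}(X)$ by Theorem \ref{upper}, but $f_0\notin\mathcal E_\lambda$.

We now prove the last assertion of Theorem \ref{B}. Let $0<\varepsilon\le\gamma^2$ and define
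\[
f(x)=\frac1{2\pi i}\oint\phi_{-i(\gamma+\zeta)\rho}(x)\,e^{-\varepsilon/\zeta}\,\frac{d\zeta}\zeta ,
\]
the integral being over any circle centred at $0$. The spherical function in the integrand has eigenvalue
\[
-\Lambda+|\rho|^2(2\gamma\zeta+\zeta^2)=:-\Lambda\,r(\zeta),
\]
and $|r(\zeta)|\le e^{C|\zeta|}$ for $|\zeta|\le1$. Computing residues, we find
\[
f(o)=1,\qquad(\Delta+\Lambda)f(o)=|\rho|^2(\varepsilon^2/2-2\gamma\varepsilon)\ne0 .
\]
Shrinking the circle shows that $|(\Delta+\Lambda)^kf(o)|^{1/k}\to0$. Together these facts show that $f$ is not an eigenfunction of $\Delta$.

Next, writing $t=\rho(A(x,b))$,
\[
(-\Lambda)^{-k}\Delta^kf(x)=\int_Be^{(1+\gamma)t}h_k(t)\,db,\qquad h_k(t)=\frac1{2\pi i}\oint r(\zeta)^ke^{\zeta t-\varepsilon/\zeta}\frac{d\zeta}\zeta .
\]
Use the circle $|\zeta|^2=\varepsilon/\max(k+1,t)$, on which $|r(\zeta)|^k\le e^{C\sqrt{\varepsilon(k+1)}}$. On this circle the real part of $\zeta t-\varepsilon/\zeta$ is
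\begin{itemize}
\item zero, if $t\ge k+1$;
\item at most $2\sqrt{\varepsilon(k+1)}$, if $0\le t<k+1$;
\item at most $\sqrt{\varepsilon(k+1)}+\gamma|t|$, if $t<0$.
\end{itemize}
Consequently
\[
\Lambda^{-k}|\Delta^kf|\le e^{C\sqrt{\varepsilon(k+1)}}(\phi_{-i\gamma\rho}+\phi_0),
\]
with $C$ independent of $\varepsilon$. By the Cauchy--Schwarz inequality, $\phi_0^2\le\phi_{-i\gamma\rho}\phi_{i\gamma\rho}=\phi_{-i\gamma\rho}^2$. Since $\phi_{-i\gamma\rho}\in L^{(q,l)}(X)$ by Theorem \ref{upper}, and $\varepsilon$ is arbitrarily small, the assertion follows.

\section{Characterization of eigenfunctions}
From now on $\lambda\in\fa^*-i\gamma\rho$ is fixed, $d=d_\lambda$ and $\nu=l+2d$. Since $d=0$ unless $q=2$, we always have $2d/q=d$.

\subsection{Preparatory lemmas}
It is convenient to work with a weaker norm:
\[
[f]=\sup_{R\ge1}\,[f]_R,\qquad[f]_R=R^{-l-d}\int_{B(o,R)}|f(y)|\,e^{-(2/p)\rho(\sigma(o,y))}dy .
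\]
By (F1), replacing $o$ by another centre gives an equivalent norm.

\begin{lemma}\label{weak}
{\rm(a)} $[f]\le C\|f\|_{(q,\nu)}$ and $[f]\le CM(f)$. If $f$ is locally integrable and satisfies the $o$-condition of Theorem \ref{C}, then $[f]_R\to0$.

{\rm(b)} There is an $s$ such that $|K_mf(x)|\le C_x\|m\|_s[f]$ for all $m\in\mathcal S_p$. If $D\in\D$ and $[f]$, $[Df]$ are finite, then $K_mDf=K_{m\what D}f$ for all $m\in\mathcal S_p$.
\end{lemma}
\begin{proof}
(a) On $\overline{\fa^+}$ we have $\rho(H)\asymp|H|$. Hence the set $E_j=\{y\mid j\le2\rho(\sigma(o,y))<j+1\}$ has measure at most $Ce^j(1+j)^{l-1}$, and
\[
e^{-j/p}\int_{E_j}|f|\le C(1+j)^{l-1+d}\|f\|_{(q,\nu)} .
\]
Summing over $j\le CR$ proves the first inequality. Since $|E_j|\to\infty$, it also proves the last assertion. The second inequality follows from H\"older's inequality and $\int_{B(o,R)}e^{-2\rho(\sigma(o,y))}dy\le CR^l$.

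(b) The estimate follows from \eqref{schw} with $r=l+d+1$, on summing over dyadic shells. The identity holds for $m\in PW$, hence in general by density.
\end{proof}

For $\chi\in C_c^\infty(\fa^+)$, supported in the open chamber, consider the radial functions
\[
\kappa_R(H)=R^{-l-d}\chi(H/R)\,e^{-(i\lambda+\rho)(H)},
\]
and let $m_R\in PW$ be their transforms. For fixed $x$ and large $R$ we clearly have
\begin{equation}\label{KR}
|K_{m_R}f(x)|\le C_x[f]_{CR}.
\end{equation}

\begin{lemma}\label{asym}
Let $P\ne0$ be a $W_\lambda$-invariant polynomial of degree $n$. Then $\chi$ can be chosen so that $R^{-n}P(\partial)m_R(\lambda)$ has a finite nonzero limit as $R\to\infty$.
\end{lemma}
\begin{proof}
Consider the entire functions
\[
\Xi_R(\eta)=m_R(\lambda+\eta/R)=R^{-d}\int\chi(H)\,e^{(\rho-i\lambda)(RH)}\phi_{\lambda+\eta/R}(RH)\,\frac{J(RH)}{e^{2\rho(RH)}}\,dH
\]
and
\[
\mathcal J(\eta,H)=\pi_\lambda(\eta)^{-1}\sum_{w\in W_\lambda}\det(w)\,e^{i(w\eta)(H)} .
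\]
We claim that there is a constant $c\ne0$, independent of $\chi$, such that
\begin{equation}\label{Xi}
\Xi_R(\eta)\to c\int\chi(H)\mathcal J(\eta,H)\,dH\quad\text{locally uniformly on }\fa^*_\C .
\end{equation}

If $p<2$, then $\mathcal J(\eta,H)=e^{i\eta(H)}$, and \eqref{Xi} is immediate from (F1) and the second part of (F4).

Let $p=2$, and write $\pi=\pi_\lambda\pi'$. For $\mu=\lambda+\eta/R$ we have $R^{-d}\pi_\lambda(\eta)=\pi(\mu)/\pi'(\mu)$, and $\pi'(\lambda)\ne0$. So (F1) and (F4) give
\[
\pi_\lambda(\eta)\Xi_R(\eta)=\frac{j_0}{\pi'(\lambda)}\sum_{w\in W}\det(w)\mathbf b(w\lambda)\int\chi(H)e^{iR(w\lambda-\lambda)(H)}e^{i(w\eta)(H)}dH+o(1).
\]
The terms with $w\notin W_\lambda$ tend to zero, by integration by parts. All this is locally uniform in $\eta$. By the maximum principle, division by the polynomial $\pi_\lambda$ preserves locally uniform convergence of entire functions. This proves \eqref{Xi}.

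Let $P_n$ be the leading homogeneous part of $P$. Since $P(\partial)m_R(\lambda)=P(R\partial_\eta)\Xi_R(0)$, the limit in the lemma exists and equals
\[
c\int\chi(H)\,\Omega(H)\,dH,\qquad\text{where }\Omega(H)=P_n(\partial_\eta)\mathcal J(0,H).
\]
As $\Omega$ is analytic, it remains to see that $\Omega\not\equiv0$. Let $\overline P_n$ be the polynomial with conjugate coefficients, in orthonormal coordinates. It is $W_\lambda$-invariant, while $\pi_\lambda(w\eta)=\det(w)\pi_\lambda(\eta)$ for $w\in W_\lambda$. Hence
\[
(\pi_\lambda\overline P_n)(-i\partial_H)\mathcal J(\eta,0)=|W_\lambda|\,\overline P_n(\eta).
\]
Therefore $(\pi_\lambda\overline P_n)(-i\partial_H)\Omega(0)=|W_\lambda|\,P_n(\partial)\overline P_n(0)>0$.
\end{proof}

\begin{lemma}\label{jet}
Let $[f]<\infty$. Suppose that for each $x\in X$ there is a polynomial $P_x$ with $K_mf(x)=P_x(\partial)m(\lambda)$ for all $m\in PW$. Then $f$ agrees almost everywhere with an element of $\mathcal E_\lambda$.
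\end{lemma}
\begin{proof}
The functions $m$ are $W$-invariant, so we may average $P_x$ over $W_\lambda$. Then \eqref{KR} and Lemma \ref{asym} force $P_x$ to be constant. Choose $m_0\in PW$ with $m_0(\lambda)=1$, and let $u=K_{m_0}f$, a smooth function. We have $K_mf=m(\lambda)u$ for every $m\in PW$. Letting $\kappa$ run through an approximate identity gives $f=u$ almost everywhere. Finally $Du=K_{m_0\what D}f=\what D(\lambda)u$ for $D\in\D$.
\end{proof}

\begin{lemma}\label{inj}
$\cP_\lambda$ is injective on $L^q(B)$.
\end{lemma}
\begin{proof}
On $G/K$ this is Helgason's theorem that every $\lambda$ with $\Re\langle i\lambda,\alpha\rangle\ge0$ for all positive roots $\alpha$ is simple \cite[Chapter II]{H2}.

Let $X$ be a DR space. By \eqref{pictures} we have to show that $F\in L^q(N)$ vanishes if $F*\omega_a^{-(\rho+i\lambda)}=0$ for all $a>0$. Differentiating in $a$, we get $F*\psi_a=0$, where
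\[
\psi_a(v,z)=a^{-Q}\psi(a^{-1/2}v,a^{-1}z),\qquad\psi=(1+|v|^2/4)\,\omega_1^{-s},\qquad s=\rho+i\lambda+1 .
\]
Since $\Re(i\lambda)\ge0$, the function $\psi$ is integrable. Integrating first in $z$ and then in $v$,
\[
\int_N\psi=C\,\frac{\Gamma(s-m_{\mathfrak z}/2)\,\Gamma(1+2i\lambda)}{\Gamma(s)\,\Gamma(1+2i\lambda+m_{\mathfrak v}/2)}\ne0 .
\]
As $a\to0$, $F*\psi_a\to(\int\psi)F$ in $L^q(N)$. Thus $F=0$.
\end{proof}

\subsection{Main result on characterization}
We recover the boundary function as a weak limit of averages of $u$, as is done on symmetric spaces in \cite{St1,Io,BS}. Only the mean value property and \eqref{buse} are needed for this, so no rotation group is required.

\begin{proof}[Proof of Theorem \ref{C}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{upper}.

(ii)$\Rightarrow$(iii). We have $u=K_{m_0}u$ with $m_0$ as in the proof of Lemma \ref{jet}, so $\|u\|_\infty\le C\|u\|_{(q,\nu)}$. The decreasing rearrangement of $u$ therefore satisfies
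\[
u^*(t)^q\le C\|u\|_{(q,\nu)}^q\min\big\{1,\ t^{-1}(\log(e+t))^{\nu-1}\big\}.
\]
Integrating over $0<t<|B(o,R)|\le Ce^{CR}$ gives $M(u)\le C\|u\|_{(q,\nu)}$.

(iii)$\Rightarrow$(i). By Lemma \ref{asym} with $P=1$, we can choose $\chi$ so that $m_R(\lambda)\to c\ne0$. Then
\begin{equation}\label{mv}
K_{m_R}u(x)=m_R(\lambda)u(x)\to c\,u(x).
\end{equation}
Define
\[
F_R(b)=\int_{\fa^+}u(y(b,H))\,\kappa_R(H)J(H)\,dH .
\]
Since $|\kappa_R|J^{1/p}\le CR^{-l-d}$, H\"older's inequality gives
\[
\|F_R\|_q\le CR^{-l-d}R^{l/p}R^{\nu/q}M(u)=CM(u).
\]
So $F_R$ converges weakly in $L^q(B)$ along some sequence $R\to\infty$. Call the limit $cF$.

Fix $x$, and fix a compact neighbourhood $\mathcal C\subset\fa^+$ of the support of $\chi$. For large $R$, both $\kappa_R(H)$ and $\kappa_R(\sigma(x,y(b,H)))$ vanish unless $H\in R\,\mathcal C$. On that set \eqref{buse} gives, uniformly,
\[
\kappa_R\big(\sigma(x,y(b,H))\big)=\kappa_R(H)\,e_\lambda(x,b)+o(1)\,R^{-l-d}e^{-(2/p)\rho(H)} .
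\]
Multiply by $u$ and integrate. Since $[u]\le CM(u)$, we obtain $K_{m_R}u(x)=\cP_\lambda F_R(x)+o(1)$. With \eqref{mv} this gives $u=\cP_\lambda F$ and $\|F\|_q\le CM(u)$.

Uniqueness is Lemma \ref{inj}, and the three inequalities just proved give the equivalence of the norms. Finally, under the $o$-condition we have $K_{m_R}u(x)\to0$, by Lemma \ref{weak}(a) and \eqref{KR}. Then $u=0$ by \eqref{mv}.
\end{proof}

\section{Roe's theorem for tempered functions}
In this section the iterates are measured in the weaker norm $[\,\cdot\,]$. We fix $x\in X$ and study the functional $T(m)=K_mf(x)$, which is continuous on $\mathcal S_p$ by Lemma \ref{weak}(b).

\subsection{Result for $p=2$}
The support argument in the next proof is that of \cite{HR,Str}, in the form used in \cite{KRS,RS,Sa}.

\begin{theorem}\label{roe2}
Let $\lambda\in\fa^*$. Suppose that for each $D\in\mathcal D$ there are functions $f_k$, $k\in\Z$, of finite norm $[f_k]\le e^{o(|k|)}$, with $f_0=f$ and $Df_k=\what D(\lambda)f_{k+1}$. Then $f\in\mathcal E_\lambda$.
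\end{theorem}
\begin{proof}
We regard $T$ as a $W$-invariant tempered distribution on $\fa^*$. Let $\mu_0\notin W\lambda$ and choose $D\in\mathcal D$ with $\what D(\mu_0)\ne\what D(\lambda)$. Put $h=\what D(\lambda)/\what D$, a positive function. If $m\in\mathcal S_2$ is supported in a small neighbourhood of $W\mu_0$, then for some $\theta<1$ either $h\le\theta$ or $h^{-1}\le\theta$ on the support of $m$. By Lemma \ref{weak}(b),
\[
|T(m)|=|K_{mh^k}f_k(x)|\le C\|mh^k\|_s[f_k]\qquad(k\in\Z).
\]
For $k$ of the appropriate sign the right side is at most $C(1+|k|)^s\theta^{|k|}e^{o(|k|)}$, so $T(m)=0$.

Thus $T$ is supported on the finite set $W\lambda$. On invariant functions it therefore has the form $T(m)=P(\partial)m(\lambda)$, and Lemma \ref{jet} applies.
\end{proof}

\subsection{Result for $1<p<2$}
\begin{theorem}\label{roep}
Let $1<p<2$, $\lambda=-i\gamma\rho$ and $\Lambda=(1-\gamma^2)|\rho|^2=4|\rho|^2/pp'$. Suppose that for each $\varepsilon>0$ we have $[\Delta^kf]\le C_\varepsilon\Lambda^ke^{\varepsilon\sqrt k}$ for all $k\ge0$. Then $f\in\mathcal E_\lambda$.
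\end{theorem}
\begin{proof}
Put $a(\mu)=\langle\mu,\mu\rangle+\gamma^2|\rho|^2$, so that $\what\Delta=-\Lambda-a$. Let $\varrho(\mu)$ be the distance from $\mu$ to $W\lambda$. If $\eta\in\gamma\operatorname{conv}(W\rho)$ is dominant, then $\langle\gamma\rho-\eta,\eta\rangle\ge0$, and so $\gamma^2|\rho|^2-|\eta|^2\ge|\gamma\rho-\eta|^2$. Also $|\Im a|\le2\gamma|\rho||\Re\mu|$ on $T_p$. It follows that
\begin{equation}\label{para}
\Re a\ge\varrho^2\quad\text{and}\quad\Re a\ge c\,(\Im a)^2\qquad\text{on }T_p .
\end{equation}

\noindent{\bf Step 1: an entire function.} Fix $m\in\mathcal S_p$ and consider
\begin{align*}
\psi_1(\zeta)&=T\big(m/(\zeta+a)\big),&&\zeta\notin-a(T_p),\\
\psi_2(\zeta)&=\sum_{k\ge0}(\zeta-\Lambda)^{-k-1}K_m\Delta^kf(x),&&|\zeta-\Lambda|>\Lambda .
\end{align*}
Both functions are holomorphic, and by \eqref{para} their domains cover $\C\setminus\{0\}$.

They agree where both are defined. Indeed, $h=\sum(\zeta-\Lambda)^{-k-1}\Delta^kf$ converges in the norm $[\,\cdot\,]$ and satisfies $(\zeta-\Lambda-\Delta)h=f$. So $\psi_1(\zeta)=K_mh(x)=\psi_2(\zeta)$ by Lemma \ref{weak}(b).

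Hence $\psi_1$ and $\psi_2$ define an entire function $\Psi$ of $\tau=1/\zeta$. Re-expanding $\psi_2$ for large $\zeta$, we find
\begin{equation}\label{taylor}
\Psi(\tau)=\sum_{k\ge0}\tau^{k+1}K_m(\Delta+\Lambda)^kf(x)=\sum_{k\ge0}(-1)^k\tau^{k+1}\,T(a^km).
\end{equation}

\noindent{\bf Step 2: $\Psi$ is a polynomial.} If $\Re\zeta\ge0$ and $0<|\zeta|\le1$, then \eqref{para} gives $|\zeta+a|\ge c|\zeta|^2$ on $T_p$. With $s$ as in Lemma \ref{weak}(b) and $n=2s+2$, we deduce that
\begin{equation}\label{right}
|\Psi(\tau)|\le C(1+|\tau|)^n\qquad(\Re\tau\ge0).
\end{equation}

Now let $\Re\tau\le0$ and $|\tau|\ge1$. Then $|\zeta-\Lambda|^2=\Lambda^2+(1+2\Lambda|\Re\tau|)/|\tau|^2$. So $|\zeta-\Lambda|\ge\Lambda e^\theta$, where $\theta=c(1+|\Re\tau|)/|\tau|^2$. We insert the inequality $\varepsilon\sqrt k\le\theta k/2+\varepsilon^2/2\theta$ in the series for $\psi_2$. After renaming $\varepsilon$, this gives for every $\varepsilon>0$
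\begin{equation}\label{left}
|\Psi(\tau)|\le C_\varepsilon|\tau|^2\exp\frac{\varepsilon|\tau|^2}{1+|\Re\tau|}.
\end{equation}

For $\varepsilon>0$ put $\Psi_\varepsilon(\tau)=\Psi(\tau)e^{\varepsilon\tau}(\tau-1)^{-n}$ on the half plane $\Re\tau\le0$. By \eqref{right}, it is bounded on the imaginary axis by a constant $C_0$ independent of $\varepsilon$. By \eqref{left}, used with $\varepsilon/2$, it is bounded in the sector $|\arg(-\tau)|\le\pi/4$. The two remaining sectors have opening $\pi/4$, and in them $\Psi_\varepsilon$ has order at most $2$. So it is bounded there too, by the Phragm\'en--Lindel\"of theorem.

Being bounded in the whole half plane, $\Psi_\varepsilon$ is bounded by $C_0$. Letting $\varepsilon\to0$, we see that \eqref{right} holds on all of $\C$. Hence $\Psi$ is a polynomial of degree at most $n$, and \eqref{taylor} gives
\begin{equation}\label{nil}
T(a^nm)=0\qquad\text{for all }m\in\mathcal S_p .
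\end{equation}

\noindent{\bf Step 3: $T$ depends only on a jet at $\lambda$.} Suppose that $m\in PW$ vanishes at $\lambda$ to order at least $n_1=2n+3s+1$. By invariance it does so at every point of $W\lambda$. For $t\ge1$ put
\[
m^{(t)}=m\,e^{-ta}\sum_{j<n}\frac{(ta)^j}{j!}.
\]
Then
\[
m-m^{(t)}=\frac{a^nm}{(n-1)!}\int_0^tr^{n-1}e^{-ra}\,dr\ \in\ a^n\mathcal S_p ,
\]
so $T(m)=T(m^{(t)})$ by \eqref{nil}.

Each derivative of $m$ of order at most $s$, multiplied by any fixed polynomial, is $O(\varrho^{\,n_1-s})$ on $T_p$. Therefore, by \eqref{para},
\[
\|m^{(t)}\|_s\le C\,t^{n+s}\sup_{\varrho\ge0}\varrho^{\,n_1-s}e^{-t\varrho^2}\le Ct^{-1/2}.
\]
Letting $t\to\infty$ gives $T(m)=0$.

Thus for $m\in PW$ the value $T(m)$ is a linear function of finitely many derivatives of $m$ at $\lambda$. Lemma \ref{jet} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

\subsection{Completion of proofs}
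Assume (i) in Theorem \ref{A} or in Theorem \ref{B}. By Lemma \ref{weak}(a), the hypothesis of Theorem \ref{roe2}, respectively Theorem \ref{roep}, is satisfied. So $f\in\mathcal E_\lambda\cap L^{(q,\nu_\lambda)}(X)$, where $\lambda=-i\gamma\rho$ and $\nu_\lambda=l$ in the second case. Theorem \ref{C} now gives (ii).

Conversely, assume (ii). Then $f\in\mathcal E_\lambda\cap L^{(q,\nu_\lambda)}(X)$ by Theorem \ref{upper}. In Theorem \ref{A} we may take $f_k=f$ for all $k$, and in Theorem \ref{B} we have $\Delta^kf=(-\Lambda)^kf$. The last assertion of Theorem \ref{B} was proved in section \ref{counter}.\qed

\subsection{Concluding remarks}
(i) On a DR space, Theorem \ref{upper} and \eqref{pictures} give
\[
\|\mathfrak P_\alpha F\|_{2,\infty}\le C_\alpha\|F\|_{L^2(N)}\qquad(\alpha\in\R\setminus\{0\}).
\]
This is the inequality asked for in \cite[section 3.1]{KRS}. Its dual is the endpoint restriction theorem: the Fourier transform at $\alpha$ maps $L^{2,1}(X)$ boundedly into $L^2(N)$.

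(ii) Theorem \ref{roep} needs only the norm $[\,\cdot\,]$. On $G/K$ this norm is dominated by the Hardy type norms
\[
\sup_{H\in\fa^+}\phi_{-i\gamma\rho}(H)^{-1}\|f(y(\cdot,H))\|_{L^r(B)},\qquad r\ge1,
\]
because $\phi_{-i\gamma\rho}(H)\le Ce^{-(2/q)\rho(H)}$. So the theorem also gives the eigenfunction statement conjectured in the concluding section of \cite{RS}.

(iii) In higher rank Theorem \ref{A} concerns joint eigenfunctions. We have not described the eigenfunctions of $\Delta$ alone which lie in $L^{2,\infty}(X)$.

\begin{thebibliography}{KRS1}
\bibitem[An]{An} J.-Ph. Anker, \emph{The spherical Fourier transform of rapidly decreasing functions}, J. Funct. Anal. 96 (1991), 331--349.
\bibitem[ADY]{ADY} J.-Ph. Anker, E. Damek and C. Yacoub, \emph{Spherical analysis on harmonic $AN$ groups}, Ann. Scuola Norm. Sup. Pisa 23 (1996), 643--679.
\bibitem[ACB]{ACB} F. Astengo, R. Camporesi and B. Di Blasio, \emph{The Helgason Fourier transform on a class of nonsymmetric harmonic spaces}, Bull. Austral. Math. Soc. 55 (1997), 405--424.
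\bibitem[At]{At} A. Atzmon, \emph{Operators which are annihilated by analytic functions and invariant subspaces}, Acta Math. 144 (1980), 27--63.
\bibitem[BOS]{BOS} S. Ben Sa\"id, T. Oshima and N. Shimeno, \emph{Fatou's theorems and Hardy-type spaces for eigenfunctions of the invariant differential operators on symmetric spaces}, Int. Math. Res. Not. (2003), 915--931.
\bibitem[BS]{BS} A. Boussejra and H. Sami, \emph{Characterization of the $L^p$-range of the Poisson transform in hyperbolic spaces $B(\mathbb F^n)$}, J. Lie Theory 12 (2002), 1--14.
\bibitem[dB]{dB} B. Di Blasio, \emph{Paley--Wiener type theorems on harmonic extensions of $H$-type groups}, Monatsh. Math. 123 (1997), 21--42.
\bibitem[GV]{GV} R. Gangolli and V. S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.
\bibitem[H1]{H1} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.
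\bibitem[H2]{H2} S. Helgason, \emph{Geometric analysis on symmetric spaces}, Amer. Math. Soc., 1994.
\bibitem[HR]{HR} R. Howard and M. Reese, \emph{Characterization of eigenfunctions by boundedness conditions}, Canad. Math. Bull. 35 (1992), 204--213.
\bibitem[Io]{Io} A. D. Ionescu, \emph{On the Poisson transform on symmetric spaces of real rank one}, J. Funct. Anal. 174 (2000), 513--523.
\bibitem[IS]{IS} M. Itoh and H. Satoh, \emph{Information geometry of Poisson kernels on Damek--Ricci spaces}, Tokyo J. Math. 33 (2010), 129--144.
\bibitem[Ka1]{Ka1} K. Kaizuka, \emph{A characterization of the $L^2$-range of the Poisson transform related to Strichartz conjecture on symmetric spaces of noncompact type}, Adv. Math. 303 (2016), 464--501.
\bibitem[Ka2]{Ka2} K. Kaizuka, \emph{A characterization of the $L^2$-range of the Poisson transform with real and singular spectral parameter on symmetric spaces of noncompact type}, J. Lie Theory 28 (2018), 581--607.
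\bibitem[Ku]{Ku} P. Kumar, \emph{Fourier restriction theorem and characterization of weak $L^2$ eigenfunctions of the Laplace--Beltrami operator}, J. Funct. Anal. 266 (2014); arXiv:1204.1430.
\bibitem[KRS1]{KRS1} P. Kumar, S. K. Ray and R. P. Sarkar, \emph{The role of restriction theorems in harmonic analysis on harmonic $NA$ groups}, J. Funct. Anal. 258 (2010), 2453--2482.
\bibitem[KRS]{KRS} P. Kumar, S. K. Ray and R. P. Sarkar, \emph{Characterization of almost $L^p$-eigenfunctions of the Laplace--Beltrami operator}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1204.1127.
\bibitem[LR]{LR} N. Lohou\'e and Th. Rychener, \emph{Some function spaces on symmetric spaces related to convolution operators}, J. Funct. Anal. 55 (1984), 200--219.
\bibitem[Mo]{Mo} C. S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.
\bibitem[NS]{NS} M. Naik and R. P. Sarkar, \emph{Characterization of eigenfunctions of the Laplace--Beltrami operator using Fourier multipliers}, J. Funct. Anal. 279 (2020).
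\bibitem[RS]{RS} S. K. Ray and R. P. Sarkar, \emph{A theorem of Roe and Strichartz for Riemannian symmetric spaces of noncompact type}, Int. Math. Res. Not. (2014); arXiv:1207.6695.
\bibitem[Roe]{Roe} J. Roe, \emph{A characterization of the sine function}, Math. Proc. Cambridge Philos. Soc. 87 (1980), 69--73.
\bibitem[Sa]{Sa} R. P. Sarkar, \emph{Function with its Fourier transform supported on annulus and eigenfunction of Laplacian}, arXiv:1406.3964.
\bibitem[Sj]{Sj} P. Sj\"ogren, \emph{Characterisations of Poisson integrals on symmetric spaces}, Math. Scand. 49 (1981), 229--249.
\bibitem[St1]{St1} R. S. Strichartz, \emph{Harmonic analysis as spectral theory of Laplacians}, J. Funct. Anal. 87 (1989), 51--148.
\bibitem[St2]{Str} R. S. Strichartz, \emph{Characterization of eigenfunctions of the Laplacian by boundedness conditions}, Trans. Amer. Math. Soc. 338 (1993), 971--979.
\end{thebibliography}

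\end{document}
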